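\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf {#1}  }}  {\hfill$\Box$\bigskip}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{The Tur\'{a}n number of the lowest three levels of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_{k}$ be the graph formed by the lowest three levels of the Boolean
lattice on $k$ elements. F\"{u}redi proved the conjecture of Erd\H{o}s that
$\ex(n,L_{k})=O(n^{3/2})$, and gave a construction in which the coefficient of
$n^{3/2}$ has order $\sqrt{k}$. Alon, Krivelevich and Sudakov showed that the
coefficient is $O(k)$. We prove that neither order is correct: if $k$ is large
and $n>n_{0}(k)$, then
\[
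k^{0.526}n^{3/2}\leq\ex(n,L_{k})\leq8k^{0.7}n^{3/2}.
\]
In contrast, F\"{u}redi's construction is asymptotically optimal for $L_{3}$,
the cube with a vertex removed:
\[
\ex(n,L_{3})=\left(  1/\sqrt{2}+o(1)\right)  n^{3/2}.
\]

\textbf{Keywords: }\textit{Tur\'{a}n number; bipartite graphs; Boolean lattice;
removal lemma.}
\end{abstract}

\subsection*{Introduction}

How many edges force a graph of order $n$ to contain the lowest three levels of
a Boolean lattice? Let $L_{k}$ be the graph with an \emph{apex} $o$,
\emph{branch vertices} $x_{1},\ldots,x_{k}$ joined to $o$, and, for each $i<j$,
a \emph{witness} $z_{ij}$ joined to $x_{i}$ and $x_{j}$. As usual,
$\ex(n,L_{k})$ is the largest number of edges in an $L_{k}$-free graph of order
$n$.

Erd\H{o}s conjectured that $\ex(n,L_{k})=O(n^{3/2})$ for every fixed $k$.
F\"{u}redi \cite{Fur91} proved this with a coefficient of order $k^{3/2}$, and
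obtained the lower bound
\begin{equation}
\ex(n,L_{k})\geq\left(  \frac{\sqrt{k-1}}{2}+o(1)\right)  n^{3/2}\label{Fur}
\end{equation}
by blowing up an extremal $C_{4}$-free graph. Alon, Krivelevich and Sudakov
\cite{AKS03} then showed that, for an absolute constant $C$,
\begin{equation}
\ex(n,L_{k})\leq Ckn^{3/2}.\label{AKS}
\end{equation}
To our knowledge, neither bound has been improved since, and it has been open
whether either of them gives the true dependence on $k$. We show that both are
off by a power of $k$.

\begin{theorem}
\label{th1}If $k\geq3$ and $n>n_{0}(k)$, then
\begin{equation}
\ex(n,L_{k})\leq8k^{7/10}n^{3/2}.\label{up}
\end{equation}
If in addition $k$ is sufficiently large, then
\begin{equation}
\ex(n,L_{k})\geq k^{0.526}n^{3/2}.\label{low}
\end{equation}
\end{theorem}

Thus blow-ups of $C_{4}$-free graphs are not extremal for $L_{k}$, even up to a
constant factor independent of $k$. For $k=3$, however, they are asymptotically
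extremal, as Theorem \ref{th3} below shows. We do not determine the exact
order in $k$; that problem remains open.

The proof of (\ref{up}) takes place in the neighborhood of a single vertex. It
uses the weighting of pairs by reciprocal codegrees from \cite{AKS03}, and the
division into light and heavy pairs used for subdivisions by Conlon and Lee
\cite{CoLe21} and Janzer \cite{Jan19}. The idea of passing from degenerate
copies to genuine ones by a removal lemma is due, in a related problem, to
Sudakov and Tomon \cite{SuTo20}. Leading coefficients for the analogues of
$L_{k}$ in which the pairs with witnesses form a star or a complete bipartite
graph have been studied in \cite{ZCC26} and \cite{SuYu26}.

The bound (\ref{low}) rests on a new algebraic construction, which we describe
first.

\subsection*{Graphs with many pairs of codegree one}

The \emph{$m$-blow-up} of a graph $H$ is obtained by replacing every vertex by
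$m$ independent copies and every edge by a $K_{m,m}$.

Let us recall why (\ref{Fur}) holds. Suppose that $H$ is $C_{4}$-free and that
its $(k-1)$-blow-up contains $L_{k}$. At least $k-1$ pairs of branch vertices
consist of copies of two different vertices of $H$. The witness of such a pair
must be a copy of the same vertex as the apex, and only $k-2$ such copies are
available, a contradiction. Now (\ref{Fur}) follows from
$\ex(n,C_{4})=(1/2+o(1))n^{3/2}$; see \cite{Bro66,ERS66,KST54}.

This argument can be adapted to graphs $H$ in which every neighborhood splits
into few parts, and only the pairs within a part are required to have codegree
one. Such graphs turn out to be much denser than $C_{4}$-free graphs.

\begin{theorem}
\label{th2}Let $1\leq s\leq t$, let $N=\binom{t}{s}$, and let $q\geq2^{t}$ be a
power of $2$. There is a bipartite graph $H$ with $2^{s+1}Nq^{2}$ vertices and
$N^{2}q^{3}$ edges such that:

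(i) every two vertices have at most $2N$ common neighbors;

(ii) the neighborhood of each vertex $w$ can be partitioned into at most
$2^{t-s}N$ parts so that two vertices in the same part have no common neighbor
other than $w$.
\end{theorem}

Writing $v(H)$ and $e(H)$ for the numbers of vertices and edges, we have
\begin{equation}
\frac{e(H)^{2}}{v(H)^{3}}=\frac{N}{8^{s+1}}.\label{ratio}
\end{equation}
For bipartite $C_{4}$-free graphs this ratio is at most $1/8+o(1)$. In
contrast, if $t=12s$, then (\ref{ratio}) grows as a power of the number of
parts in (ii).

\subsection*{Tightness of the bound (\ref{Fur})}

\subsubsection*{The case $k=2$}

Since $L_{2}=C_{4}$, equality holds in (\ref{Fur}).

\subsubsection*{The case $k=3$}

The graph $L_{3}$ is the cube with one vertex removed. Here too (\ref{Fur}) is
tight.

\begin{theorem}
\label{th3}We have $\ex(n,L_{3})=\left(  1/\sqrt{2}+o(1)\right)  n^{3/2}$.
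\end{theorem}

\subsubsection*{The general case}

By (\ref{low}), the bound (\ref{Fur}) is tight for only finitely many $k$. Our
construction beats it only when $k$ is very large, and we do not know whether
it is tight for $k=4$.

\subsection*{Proof of Theorem \ref{th2}}

\paragraph{Some algebraic notation}

Let $F$ be the field of order $q$, and let $\mathcal{S}$ be the family of
$s$-subsets of $\{1,\ldots,t\}$. We fix:\smallskip

- a surjective $\mathbb{F}_{2}$-linear map $\varphi:F\rightarrow\mathbb{F}_{2}^{t}$;

- for each $S\in\mathcal{S}$, an element $b_{S}\in F$ such that
$\varphi(b_{S})$ is the characteristic vector $\mathbf{1}_{S}$.\smallskip

For $u\in\mathbb{F}_{2}^{t}$, we write $u|_{S}$ for the restriction of $u$ to
the coordinates in $S$.\bigskip

\begin{proof}
[\textbf{Proof of Theorem \ref{th2}}]Let $H_{0}$ be the bipartite graph whose
vertex classes are two copies of $F\times F\times\mathcal{S}$, and in which
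vertices $v=(x,y,S)$ and $w=(\alpha,\beta,T)$ from opposite classes are joined
if
\begin{equation}
y+\beta=x^{2}\alpha^{2}+b_{T}x+b_{S}\alpha.\label{edge}
\end{equation}
This condition is symmetric in $v$ and $w$. Every vertex has degree $Nq$, so
$e(H_{0})=N^{2}q^{3}$. Give the edge $vw$ one label at each end:
\[
\ell_{w}(v)=\varphi(\alpha^{2}x),\qquad\ell_{v}(w)=\varphi(x^{2}\alpha).
\]
To obtain $H$, split every vertex $w=(\alpha,\beta,T)$ into $2^{s}$ vertices
$(w,\tau)$, where $\tau\in\mathbb{F}_{2}^{T}$, and replace every edge $vw$ by
the single edge joining
\[
\left(  v,\ \ell_{v}(w)|_{S}\right)  \quad\text{and}\quad\left(  w,\ \ell
_{w}(v)|_{T}\right)  .
\]
Then $H$ has the stated numbers of vertices and edges. The projection
$H\rightarrow H_{0}$ is bijective on edges, and so it is injective on the
neighborhood of every vertex.

Let $v=(x,y,S)$ and $v^{\prime}=(x^{\prime},y^{\prime},S^{\prime})$ be distinct
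vertices in the same class of $H_{0}$, with a common neighbor
$(\alpha,\beta,T)$. Adding the two instances of (\ref{edge}), we get
\begin{equation}
y+y^{\prime}=(x+x^{\prime})^{2}\alpha^{2}+(b_{S}+b_{S^{\prime}})\alpha
+b_{T}(x+x^{\prime}).\label{two}
\end{equation}
If $x=x^{\prime}$ and $S=S^{\prime}$, then (\ref{two}) gives $v=v^{\prime}$,
which is excluded. Hence, for each $T$, equation (\ref{two}) has at most two
solutions $\alpha$, and $\alpha$ determines $\beta$. This proves (i).

To prove (ii), fix a vertex $(w,\tau)$ of $H$, where $w=(\alpha,\beta,T)$.
Partition its neighbors $(v,\sigma)$, where $v=(x,y,S)$, according to the pair
$(S,\ell_{w}(v))$. Since $\ell_{w}(v)|_{T}=\tau$, there are at most $2^{t-s}N$
parts.

Let $(v,\sigma)$ and $(v^{\prime},\sigma^{\prime})$ be distinct vertices in one
part, and let $(w^{\prime},\tau^{\prime})$ be a common neighbor of them, where
$w^{\prime}=(\alpha^{\prime},\beta^{\prime},T^{\prime})$. We have $v\neq
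v^{\prime}$ and $S=S^{\prime}$, so $x\neq x^{\prime}$. Apply (\ref{two}) to $w$
and to $w^{\prime}$, and divide by $x+x^{\prime}$. This gives
\begin{equation}
\alpha^{2}(x+x^{\prime})+b_{T}=\alpha^{\prime2}(x+x^{\prime})+b_{T^{\prime}
}.\label{slope}
\end{equation}
Applying $\varphi$ and using $\ell_{w}(v)=\ell_{w}(v^{\prime})$, we find that
\[
\mathbf{1}_{T}=\ell_{w^{\prime}}(v)+\ell_{w^{\prime}}(v^{\prime})+\mathbf{1}
_{T^{\prime}}.
\]
Both labels on the right restrict to $\tau^{\prime}$ on $T^{\prime}$, so they
cancel there. Therefore $T^{\prime}\subset T$, that is, $T^{\prime}=T$. Now
(\ref{slope}) gives $\alpha^{\prime}=\alpha$, and (\ref{edge}) gives
$\beta^{\prime}=\beta$. Thus $w^{\prime}=w$ and
$\tau^{\prime}=\ell_{w}(v)|_{T}=\tau$, which proves (ii).
\end{proof}

\subsection*{Codegrees in $L_{k}$-free graphs}

\paragraph{Some graph notation}

Given a graph $G$ and distinct vertices $u$ and $v$, we write:\smallskip

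- $N(u)$ for the neighborhood of $u$, and $d(u)$ for its size;

- $N(u,v)$ for $N(u)\cap N(v)$, and $d(u,v)$ for its size;

- $P(G)$ for the number of ordered paths $(x,o,x^{\prime})$ of length two.\smallskip

\noindent Sums over $(u,v)$ run over ordered pairs of distinct vertices. If $G$
has order $n$, then the Cauchy--Schwarz inequality gives
\begin{equation}
P(G)=\sum_{(u,v)}d(u,v)=\sum_{o}d(o)(d(o)-1)\geq\frac{4e(G)^{2}}{n}
-2e(G).\label{paths}
\end{equation}

We shall use the removal lemma for cliques in the following form (see, e.g.,
\cite{CoFo13}): \emph{for every $j\geq2$ and $c>0$ there is $\delta>0$ such that
if a graph with at most $D$ vertices cannot be made $K_{j}$-free by deleting
fewer than $cD^{2}$ edges, then it contains at least $\delta D^{j}$ copies of
$K_{j}$.}

Fix $k\geq3$. Our first lemma is a standard reduction; a similar one appears in
\cite[Lemma 3.2]{KWZ26}.

\begin{lemma}
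\label{leD}For every $\eta>0$ there is $\Lambda$ such that, for large $n$, every
$L_{k}$-free graph of order $n$ has maximum degree at most $\Lambda\sqrt{n}$
after the deletion of at most $\eta n^{3/2}$ edges.
\end{lemma}

\begin{proof}
Let $\Lambda\geq2Ck$, and let $S$ be the set of vertices of degree greater than
$\Lambda\sqrt{n}$. By (\ref{AKS}), we have
$|S|\leq p:=\lceil2Ckn/\Lambda\rceil$. Cover the vertex set by at most $2n/p$
sets of size at most $p$. Every edge meeting $S$ lies in the union of $S$ and
one of these sets. By (\ref{AKS}) again, the number of such edges is at most
$(2n/p)Ck(2p)^{3/2}$, which is below $\eta n^{3/2}$ if $\Lambda$ and $n$ are
large.
\end{proof}

For the rest of this section, $G$ is an $L_{k}$-free graph of large order $n$
and maximum degree at most $\Lambda\sqrt{n}$. Constants in the $O$ and $\Omega$
notation may depend on all fixed parameters, but not on $n$ or $G$.

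Let $R=R(k)$ be the larger of $v(L_{k})$ and the Ramsey number $r(k,k)$. Call a
pair $\{u,v\}$ \emph{light} if $d(u,v)<R$, and \emph{heavy} otherwise. No
neighborhood contains $k$ vertices all of whose pairs are heavy, for their
witnesses could be chosen greedily. Consequently,
\begin{equation}
\text{every $R$-subset of a neighborhood contains $k$ vertices whose pairs are
all light.}\label{ramsey}
\end{equation}

Fix a vertex $o$, and let $U$ be a set of vertices $z$ such that $\{o,z\}$ is
heavy. Suppose that $E$ is a set of light pairs in $N(o)$ such that, for every
$z\in U$, every $R$-subset of $N(o,z)$ contains a member of $E$. By averaging,
$N(o,z)$ contains at least
$\binom{d(o,z)}{2}/\binom{R}{2}\geq d(o,z)^{2}/R^{2}$ members of $E$. A light
pair lies in fewer than $R$ of the sets $N(o,z)$, and so
\begin{equation}
\sum_{z\in U}d(o,z)^{2}\leq R^{3}|E|.\label{cover}
\end{equation}
In view of (\ref{ramsey}), we may take for $E$ the set of all light pairs in
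$N(o)$, obtaining
\begin{equation}
\sum_{z:\ d(o,z)\geq R}d(o,z)^{2}\leq R^{3}\Lambda^{2}n.\label{square}
\end{equation}

Given $\varepsilon>0$, call $u$ and $v$ \emph{twins} if
$d(u,v)\geq\varepsilon\sqrt{n}$, and call $\{u,v\}$ \emph{medium} if
$R\leq d(u,v)<\varepsilon\sqrt{n}$. By (\ref{square}), every vertex has $O(1)$
twins. The next lemma shows that medium pairs are negligible.

\begin{lemma}
\label{leM}For every $\eta>0$ there is $\varepsilon>0$ such that, for large $n$,
every vertex $o$ satisfies
\[
\sum_{z:\ \{o,z\}\ \mathrm{medium}}d(o,z)^{2}\leq\eta n.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $o$, and let $U$ be the set of vertices
$z$ in the sum. Define a graph $\Gamma$ on $N(o)$ whose edges are the light
pairs contained in some $N(o,z)$ with $z\in U$. For each edge $f$ of $\Gamma$,
fix one such vertex $z(f)$.

By (\ref{ramsey}) and (\ref{cover}), a set of edges meeting every $K_{k}$ in
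$\Gamma$ has at least $\eta n/R^{3}$ members. The removal lemma therefore gives
at least $\delta n^{k/2}$ copies of $K_{k}$ in $\Gamma$, where $\delta>0$
depends only on $k$, $\Lambda$ and $\eta$.

Discard a copy if it has an edge $f$ and a vertex outside $f$ that belongs to
$N(o,z(f))\cup\{z(f)\}$. The number of discarded copies is at most
\[
\Lambda^{2}n\left(  \varepsilon\sqrt{n}+1\right)  \left(  \Lambda\sqrt
{n}\right)  ^{k-3},
\]
which is less than $\delta n^{k/2}$ if $\varepsilon$ is small and $n$ is large.
For a remaining copy, the vertices $z(f)$ are distinct and lie outside the copy.
They are the witnesses of an $L_{k}$ with apex $o$, a contradiction.
\end{proof}

Call a pair $\{u,v\}$ \emph{clean} if it is light and $N(u,v)$ splits into
\emph{classes} so that vertices in the same class are twins, while vertices in
different classes form a light pair. The pairs within a class are heavy and lie
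in $N(u)$, so \emph{every class has at most $k-1$ vertices}.

\begin{lemma}
\label{leC}For every $\eta>0$ there is $\varepsilon>0$ such that, for large $n$,
\[
\sum_{(u,v)\ \mathrm{not\ clean}}d(u,v)\leq\eta n^{2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{leM} with $\eta^{\prime}=\eta/(3R)$. The medium pairs
contribute at most $\eta^{\prime}n^{2}$ to the sum. There are $O(n)$ pairs of
twins, and they contribute $O(n^{3/2})$.

Now let $(u,v)$ be light but not clean. Then $N(u,v)$ contains either a medium
pair, or three vertices $x,y,y^{\prime}$ such that $y$ and $y^{\prime}$ are
twins of $x$ and $\{y,y^{\prime}\}$ is light. The first possibility occurs for
at most $\eta^{\prime}n^{2}$ pairs $(u,v)$, by Lemma \ref{leM}. The second occurs
for $O(n)$ pairs, since there are $O(n)$ such triples and each lies in fewer than
$R^{2}$ sets $N(u,v)$. Each light pair contributes less than $R$, so the whole
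sum is at most $(R+1)\eta^{\prime}n^{2}+O(n^{3/2})\leq\eta n^{2}$.
\end{proof}

\subsection*{Proof of Theorem \ref{th1}}

\begin{proof}
[\textbf{Proof of (\ref{low})}]Let $s$ be the largest integer with
$6\cdot2^{37s}\leq k$, and let $t=12s$ and $N=\binom{12s}{s}$. Since
$N^{1/s}\rightarrow12^{12}/11^{11}=31.25\ldots$, for large $k$ we have
$31^{s}\leq N\leq32^{s}$. Let $H$ be the graph of Theorem \ref{th2}, and put
$j=2^{11s}N$ and $m=\lfloor k/3\rfloor$. Then
\begin{equation}
2Nj^{2}\leq2^{37s+1}\leq k/3.\label{param}
\end{equation}

We claim that the $m$-blow-up $G$ of $H$ is $L_{k}$-free. Suppose that $G$
contains $L_{k}$, with apex a copy of $w\in V(H)$. For each neighbor $v$ of $w$,
let $X_{v}$ be the set of branch vertices that are copies of $v$. If $v\neq
v^{\prime}$, the pairs in $X_{v}\times X_{v^{\prime}}$ have distinct witnesses,
so (i) gives $|X_{v}||X_{v^{\prime}}|\leq2Nm$. Hence at most one of the sets
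$X_{v}$ has more than $\sqrt{2Nm}$ vertices.

Partition the neighborhood of $w$ into at most $j$ parts as in (ii). From each
part select a vertex $v$ with $|X_{v}|$ largest. By (\ref{param}), the selected
sets $X_{v}$ together contain at most
\[
m+j\sqrt{2Nm}\leq2k/3
\]
branch vertices. Pair each remaining branch vertex with a vertex of the selected
set from its own part. By (ii), the witness of such a pair is a copy of $w$ other
than the apex. So at most $m-1$ branch vertices remain, and
$k\leq2k/3+m-1<k$. This contradiction proves the claim.

Given a large $n$, choose the largest admissible $q$ with $v(G)\leq n$. Then
$v(G)>n/4$, and (\ref{ratio}) gives
\[
\ex(n,L_{k})\geq e(G)=\left(  \frac{mN}{8^{s+1}}\right)  ^{1/2}v(G)^{3/2}
\geq\frac{1}{8}\left(  \frac{m}{8}\left(  \frac{31}{8}\right)  ^{s}\right)
^{1/2}n^{3/2}.
\]
Finally, $2^{37s}>k/(6\cdot2^{37})$ and $\log_{2}(31/8)/74>0.0264$. The
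coefficient of $n^{3/2}$ is therefore at least an absolute constant times
$k^{0.5264}$, and (\ref{low}) follows for large $k$.
\end{proof}

\begin{proof}
[\textbf{Proof of (\ref{up})}]Suppose that (\ref{up}) fails for a large $n$.
Passing to a bipartite subgraph and applying Lemma \ref{leD}, we obtain a
bipartite $L_{k}$-free graph $G$ of order $n$ and maximum degree at most
$\Lambda\sqrt{n}$, with $e(G)\geq3.5k^{7/10}n^{3/2}$. Fix $\varepsilon$ by Lemma
\ref{leC} with $\eta=1$, and put
\[
\lambda=40k^{7/5},\qquad a=\lceil k^{3/5}\rceil,\qquad\theta=10k^{6/5}.
\]
By (\ref{paths}) and Lemma \ref{leC},
\begin{equation}
\sum_{(o,z)\ \mathrm{clean}}d(o,z)\geq\lambda n^{2}.\label{mass}
\end{equation}

The plan is as follows. In many sets $N(o,z)$ we find $k$ vertices, divided into
groups of twins, such that any two groups have enough witnesses. Different pairs
of groups may compete for the same witnesses, and the removal lemma will let us
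avoid this.\medskip

\emph{Step 1: choosing the apex.} For a path $(x,o,x^{\prime})$ with
$\{x,x^{\prime}\}$ light, set
\[
Z(x,o,x^{\prime})=\left\{  y\in N(x,x^{\prime})\backslash\{o\}:\{o,y\}\text{ is
light}\right\}  ,\qquad g(x,o,x^{\prime})=\left\vert Z(x,o,x^{\prime
})\right\vert .
\]
Call such a path \emph{poor} if $g(x,o,x^{\prime})<2a^{2}$. If
$\{x,x^{\prime}\}$ is clean, then $Z(x,o,x^{\prime})$ is $N(x,x^{\prime})$ with
the class of $o$ removed. Thus a poor path with clean ends satisfies
$d(x,x^{\prime})<2a^{2}+k$. By Lemma \ref{leC}, the number of poor paths is at
most $(2a^{2}+k+1)n^{2}\leq\theta n^{2}$.

For a clean pair $(o,z)$, define
\[
\Psi(o,z)=\sum\frac{1}{g(x,o,x^{\prime})},
\]
where the sum is over the ordered pairs $(x,x^{\prime})$ from different classes
of $N(o,z)$ for which $(x,o,x^{\prime})$ is poor. In each term we have $z\in
Z(x,o,x^{\prime})$. So the denominators are positive, and a poor path occurs for
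at most $g(x,o,x^{\prime})$ vertices $z$. Hence
\begin{equation}
\sum_{(o,z)\ \mathrm{clean}}\Psi(o,z)\leq\theta n^{2}.\label{psi}
\end{equation}

Call a clean pair $(o,z)$ \emph{good} if
\[
d(o,z)\geq\lambda/4\quad\text{and}\quad\Psi(o,z)\leq4\theta d(o,z)/\lambda.
\]
The pairs violating the first condition contribute at most $\lambda n^{2}/4$ to
(\ref{mass}). By (\ref{psi}), so do those violating the second. Good pairs are
light, so there are at least $n^{2}/R$ of them. Fix a vertex $o$ such that
$(o,z)$ is good for at least $n/R$ vertices $z$.\medskip

\emph{Step 2: choosing groups of twins.} Call two disjoint sets
$X,X^{\prime}\subset N(o)$ \emph{compatible} if all pairs
$(x,x^{\prime})\in X\times X^{\prime}$ are light and their sets
$Z(x,o,x^{\prime})$ have a system of distinct representatives. We claim that if
$(o,z)$ is good, then $N(o,z)$ contains pairwise compatible nonempty sets
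$X_{1},\ldots,X_{j}$, lying in different classes, with
$|X_{1}|+\cdots+|X_{j}|=k$.

Let $W=d(o,z)$ and $\pi=2k/W$, so that $\pi\leq k^{-2/5}/5$. From each class $Q$
of $N(o,z)$, independently, choose a random subset as follows. Its size is
$\lfloor\pi|Q|\rfloor$ or $\lceil\pi|Q|\rceil$, with mean $\pi|Q|$, and given its
size it is uniform. Since $|Q|<k$, each chosen subset has at most $a$ vertices.
Let $Y$ be their union, and let $\Psi(Y)$ be the part of the sum $\Psi(o,z)$ that
comes from pairs within $Y$. Then $\mathbb{E}|Y|=2k$, and
\[
a\,\mathbb{E}\Psi(Y)=a\pi^{2}\Psi(o,z)\leq\frac{16ak^{2}\theta}{\lambda W}
\leq\frac{64ak^{2}\theta}{\lambda^{2}}\leq\frac{1280}{1600}k<k.
\]
Fix an outcome with $|Y|-a\Psi(Y)\geq k$.

For two chosen subsets $X$ and $X^{\prime}$, consider the sum of
$1/g(x,o,x^{\prime})$ over the poor paths with $x\in X$ and $x^{\prime}\in
X^{\prime}$. Since $\Psi(Y)$ counts both orders, this sum exceeds $1/2$ for at
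most $\Psi(Y)$ unordered pairs $\{X,X^{\prime}\}$. Delete one subset from each
such pair. At least $k$ vertices are left; keep exactly $k$, and let
$X_{1},\ldots,X_{j}$ be the nonempty subsets that remain.

Between two of these sets there are at most $a^{2}$ paths through $o$, and those
that are not poor have $g\geq2a^{2}$. Therefore, for $i\neq i^{\prime}$,
\[
\sum_{x\in X_{i}}\sum_{x^{\prime}\in X_{i^{\prime}}}\frac{1}{g(x,o,x^{\prime}
)}\leq\frac{1}{2}+\frac{1}{2}=1.
\]
It follows that the $p$'th smallest of these sets $Z(x,o,x^{\prime})$ has at
least $p$ elements, for every $p$. Distinct representatives can thus be chosen
greedily, and the claim is proved.\medskip

\emph{Step 3: separating the witnesses.} There are fewer than $2^{k}$ possible
sequences $(|X_{1}|,\ldots,|X_{j}|)$. Hence one sequence $(k_{1},\ldots,k_{j})$
occurs for at least $n/(2^{k}R)$ vertices $z$. Note that $j\geq2$, since classes
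have fewer than $k$ vertices.

Define a $j$-partite graph $\Gamma$ whose $i$'th part consists of all
$k_{i}$-subsets of $N(o)$ in which every two vertices are twins. Join two sets
from different parts if they are compatible. Every vertex of $N(o)$ belongs to
$O(1)$ of these sets, so $\Gamma$ has $O(\sqrt{n})$ vertices.

Each of the vertices $z$ above gives a copy of $K_{j}$ in $\Gamma$. An edge of
$\Gamma$ belongs to this copy for fewer than $R$ vertices $z$, because $z$ is
then a common neighbor of a light pair determined by the edge. So $\Omega(n)$
edges must be deleted to make $\Gamma$ free of $K_{j}$. By the removal lemma,
$\Gamma$ contains $\Omega(n^{j/2})$ copies of $K_{j}$.

For each edge of $\Gamma$, fix a system of distinct representatives. Suppose that
two edges of a copy of $K_{j}$ have a common representative $y$. Then some vertex
of the copy, not on the first edge, is a set meeting $N(o,y)$. There are $O(n)$
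choices for the first edge and $O(1)$ choices for $y$. Since $\{o,y\}$ is light,
there are $O(1)$ choices for that third set. So only $O(n^{(j-1)/2})$ copies have
two edges with a common representative.

Take a copy $X_{1},\ldots,X_{j}$ in which all representatives are distinct. They
differ from $o$ by definition, and they lie outside $N(o)$ because $G$ is
bipartite. Use $X_{1}\cup\cdots\cup X_{j}$ as branch vertices, and use the
representatives as witnesses of the pairs between different sets. The remaining
pairs are heavy, so their witnesses can be chosen greedily. This gives an $L_{k}$
with apex $o$, and the contradiction proves (\ref{up}).
\end{proof}

\subsection*{Proof of Theorem \ref{th3}}

\begin{proof}
[\textbf{Proof of Theorem \ref{th3}}]The lower bound is (\ref{Fur}). By Lemma
\ref{leD}, it suffices to prove the upper bound for $L_{3}$-free graphs $G$ of
maximum degree at most $\Lambda\sqrt{n}$, where $\Lambda$ is fixed. Let $\eta>0$,
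and fix $\varepsilon$ by Lemma \ref{leC}. Now classes have at most two vertices.

Given a vertex $o$, color each clean pair $f=\{x,x^{\prime}\}\subset N(o)$ as
follows:\smallskip

- \emph{red}, if $N(x,x^{\prime})=\{o\}$;

- \emph{blue}, if $N(x,x^{\prime})$ consists of $o$ and one twin $y(f)$ of $o$;

- \emph{green} otherwise; in this case fix $y(f)\in N(x,x^{\prime})$ outside the
class of $o$, so that $\{o,y(f)\}$ is light.\smallskip

\noindent Let $r_{o}$, $b_{o}$, $g_{o}$ and $u_{o}$ be the numbers of ordered
pairs in $N(o)$ that are red, blue, green and uncolored. We claim that
\begin{equation}
g_{o}\leq r_{o}+u_{o}+O(n^{3/4}).\label{green}
\end{equation}

Consider a triangle with two green pairs whose third pair is green or blue. Its
three vertices $y(f)$ are not the witnesses of an $L_{3}$, so either two of them
coincide or one of them belongs to the triangle. Hence the triangle has a pair
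$f$ such that the third vertex equals $y(f)$, or a green pair $f$ such that the
third vertex lies in $N(o,y(f))$. In both cases $f$ leaves $O(1)$ choices for the
third vertex. Therefore there are $O(n)$ such triangles.

From the green graph on $N(o)$, repeatedly delete vertices of degree less than
$n^{1/4}$. The remaining graph $\Gamma$ satisfies
$2e(\Gamma)\geq g_{o}-O(n^{3/4})$. Give each walk $(x,v,x^{\prime})$ in $\Gamma$
the weight $1/d_{\Gamma}(x)$. The total weight is
\[
\sum_{xv\in E(\Gamma)}\left(  \frac{d_{\Gamma}(v)}{d_{\Gamma}(x)}
+\frac{d_{\Gamma}(x)}{d_{\Gamma}(v)}\right)  \geq2e(\Gamma).
\]
The walks with given ends $(x,x^{\prime})$ have total weight at most $1$. So the
walks whose ends are equal, red or uncolored have total weight at most
$\Lambda\sqrt{n}+r_{o}+u_{o}$. There are $O(n)$ other walks, each of weight at
most $n^{-1/4}$. This proves (\ref{green}).

A pair is red for at most one vertex $o$, or else blue for at most two. Using
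(\ref{green}), we obtain
\[
2n^{2}\geq\sum_{o}(2r_{o}+b_{o})\geq\sum_{o}(r_{o}+b_{o}+g_{o}-u_{o}
)-O(n^{7/4})=P(G)-2\sum_{o}u_{o}-O(n^{7/4}).
\]
By Lemma \ref{leC}, we have $\sum_{o}u_{o}\leq\eta n^{2}$. Thus
$P(G)\leq(2+2\eta+o(1))n^{2}$. Since $\eta$ is arbitrary, (\ref{paths}) gives
$e(G)\leq(1/\sqrt{2}+o(1))n^{3/2}$, as required.
\end{proof}

\end{document}
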